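\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assn}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\ls}{\ell_*}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dist}{dist}

\title{Sharp discrete-to-continuum estimates for repelling particles\\ in an arbitrary convex confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ particles on the line which repel each other through $-\log|\tanh x|$ and are confined by a convex potential to a region of length scale $\alpha$. Van Meurs and Tanaka bounded the differences between the minimal energy and the Robin constant of this system and their continuum counterparts. They expected their bound for the Robin constants to be suboptimal. We prove that both differences are comparable to $n\log(1+n/(1+\alpha))$, and equal to it up to $O(n)$. The constants are absolute, and there is no condition on $n\ge2$, on $\alpha$ or on the regularity of the potential. For $1\lesssim\alpha\ll n$ we also find the terms of order $n$; for the energy the remainder is $O(\alpha+\log n)$. The proofs rest on Caccioppoli inequalities, which take the place of pointwise bounds on the continuum minimizer.
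\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$, $\beta>0$ and $K(x):=-\log|\tanh x|$. We compare the minimum of the particle energy
\[
I_n^D(\mathbf a):=\frac n{n-1}\sum_{i\ne j}K(a_i-a_j)+2\beta\sum_{i=1}^nQ(a_i),\qquad a_1<\dots<a_n,
\]
with the minimum, over nonnegative measures of mass $n$, of the continuum energy
\[
I_n^C(\mu):=\cE(\mu)+2\beta\int Q\,d\mu,\qquad \cE(\mu):=\iint K(x-y)\,d\mu(x)d\mu(y).
\]

\begin{assn}\label{a:Q}
$Q:\R\to\R$ is convex, and $Q(x)\to\infty$ as $|x|\to\infty$.
\end{assn}

From now on $\mathbf a$ and $\mu$ denote minimizers, and $I_n^D$, $I_n^C$ the minimal values. The associated potential values, or Robin constants, are
\[
F_n^D:=I_n^D-\beta\sum_iQ(a_i),\qquad F_n^C:=I_n^C-\beta\int Q\,d\mu .
\]
We study
\[
\Delta I:=I_n^C-I_n^D\qquad\text{and}\qquad\Delta F:=F_n^C-F_n^D .
\]
Differences of the first kind measure the accuracy of continuum models for dislocation pile-ups \cite{GPPS,KM2}. The second arises in approximation theory. There, Tanaka and Sugihara \cite{TS} showed that the logarithm of the optimal $n$-point error in a weighted Hardy space lies between $-F_n^C/(n-1)$ and $-F_n^D/n$.

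The arguments of \cite{TS} give $\Delta F\ge0$. Hayakawa and Tanaka \cite{HT} proved that $F_n^C$ is at most about $2F_n^D+O(n)$. Kimura and van Meurs \cite{KM2} obtained $|\Delta I|\le Cn\log n$ for $\beta\asymp n$. The closest result to ours is due to van Meurs and Tanaka \cite[Theorem 2.1]{MT}. With the length scale $\alpha$ defined in \eqref{alpha}, it states that for $Q\in C^4$ and $1\lesssim\alpha\le n$,
\begin{equation}\label{old}
|\Delta I|\le B',\quad 0\le\Delta F\le\sqrt{\frac{n^2}\alpha B'},\quad
B':=C_Q\,n\min\Big\{\log\Big(\frac n\alpha+\beta\alpha^2\|Q''\|_{L^\infty(\operatorname{supp}\mu)}\Big),\frac n\alpha\Big\}.
\end{equation}
These authors expect that $\Delta F\le B'$ and that $Q''$ enters only because of their method. They leave the regime $\alpha\to0$ open. We settle these three points, prove matching lower bounds, and compute the next terms.

Section \ref{s:main} contains the results. We prove them for smooth $Q$ in Section \ref{s:pf} and for general $Q$ in Section \ref{s:gen}. One technical lemma is proved in the appendix.

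\section{Main results}\label{s:main}

\subsection{Preliminaries}

Translating $Q$ or adding a constant to it changes neither $\Delta I$ nor $\Delta F$. So we assume $\min Q=Q(0)=0$. We put $V:=\beta Q$ and define $\alpha>0$ by
\begin{equation}\label{alpha}
\min\Big\{\int_0^\alpha V,\int_{-\alpha}^0V\Big\}=n .
\end{equation}
This is the parameter $\alpha$ of \cite{MT}. The minimizer $\mu$ is unique and has a density $\rho$ (see Section \ref{s:gen} for nonsmooth $Q$). Since $K$ is strictly convex on $(0,\infty)$, any two discrete minimizers are translates of each other. Hence $F_n^D$ does not depend on the choice of $\mathbf a$.

We write $\Ent(\phi):=\int\phi\log(2\pi\phi)\,dx$. We also use the explicit density
\[
\rho_0:=\frac4{\pi^2}(\lambda_0-V)_+,\qquad S_0:=\operatorname{supp}\rho_0,
\]
where $\lambda_0$ is fixed by $\int\rho_0=n$. It is the continuum minimizer when $K$ is replaced by $(\int K)\delta_0$; compare \cite{GPPS}.

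\subsection{Main theorems}

\begin{thm}\label{t:1}
There are absolute constants $c,C>0$ such that, for all $Q$ as in Assumption \ref{a:Q}, all $n\ge2$ and all $\beta>0$, both $\Delta=\Delta I$ and $\Delta=\Delta F$ satisfy
\[
cB\le\Delta\le CB\quad\text{and}\quad|\Delta-B|\le Cn,\qquad\text{where }B:=n\log\Big(1+\frac n{1+\alpha}\Big).
\]
\end{thm}

For $\alpha\le n/2$ we have $B\lesssim B'$, so this contains the bound expected in \cite{MT}. The next two theorems identify the terms of order $n$.

\begin{thm}\label{t:2}
There is an absolute constant $C$ such that, for all $Q,n,\beta$ as in Theorem \ref{t:1},
\[
\Big|\Delta I-\Ent(\rho)+\frac1n\cE(\mu)\Big|\le C(\alpha+\log n).
\]
\end{thm}

\begin{thm}\label{t:3}
\emph{(i)} Along any sequence of triples $(Q,n,\beta)$ as in Theorem \ref{t:1} with $\alpha\to\infty$ and $\alpha/n\to0$,
\[
\Delta I=\Ent(\rho_0)+o(n),\qquad
\Delta F=\frac12\int_{S_0}\Big(\rho_0+\frac n{|S_0|}\Big)\log(2\pi\rho_0)\,dx+o(n).
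\]
\emph{(ii)} Let $Q\in C^4$ be fixed, $n\to\infty$ and $\beta\asymp n$. Let $\omega$ be the probability measure on $\operatorname{supp}\mu$ which minimizes $\cE$; see \eqref{omega}. Then
\[
\Delta F=\frac12\int\log(2\pi\rho)\,d(\mu+n\omega)-n\cE(\omega)+o(n).
\]
\end{thm}

\subsection{Corollaries}

In approximation theory $Q$ is fixed and $\beta=1$. Then $1\ll\alpha\lesssim\sqrt n$, because $Q$ grows at least linearly.

\begin{cor}
Let $Q$ be fixed and $\beta=1$. Then $\Delta I$ and $\Delta F$ are of exact order $n\log n$, and
\[
\frac{F_n^C}{n-1}-\frac{F_n^D}n=\log\frac n\alpha+O(1)\qquad\text{as }n\to\infty .
\]
\end{cor}

This follows from Theorem \ref{t:1} and $F_n^C\le I_n^C=O(n^2)$. For the same quantity, \cite{MT} gives $O(\sqrt{n\log n/\alpha})$ under a growth condition on $Q''$.

As an example, let $Q(x)=|x|$ and $\beta=1$. Then $\lambda_0=\frac\pi2\sqrt n$, and Theorem \ref{t:3}(i) gives
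\[
\Delta I=n\big(\log(4\sqrt n)-\tfrac12+o(1)\big),\qquad\Delta F=n\big(\log(4\sqrt n)-\tfrac34+o(1)\big).
\]

\subsection{Discussion}

For the kernel $-\log|x|$ and a fixed regular potential with $\beta\asymp n$, the term $\Ent(\rho)$ in the minimal energy was found by Sandier and Serfaty \cite{SS}, with remainder $o(n)$. What is new in Theorem \ref{t:2} is the size of the remainder and its uniformity in $Q$ and $\alpha$.

Several of our tools come from elsewhere. The configurations of equally spaced quantiles are Seidl's; see \cite{CDD}. A method of Di Marino for the next-order term of the corresponding transport problem is mentioned in \cite{CP}. The comparison with a piecewise constant density is used in \cite{KM2,MT}. Locating Fekete points by the domination principle is classical \cite{ST}. Inequality \eqref{cacc} is a nonlocal form of Moser's logarithmic estimate; compare \cite{DKP}. In the appendix we use the familiar bound of a winding number by an $H^{1/2}$ seminorm.

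We do not prove that the remainder in Theorem \ref{t:2} is optimal, and we do not compute the limits of $\Delta I/n$ and $\Delta F/n$ for $\alpha\asymp n$. Our proof uses that $K$ is a Green function, so it does not apply as it stands to other convex kernels.

\section{Proof of the main theorems for smooth $Q$}\label{s:pf}

In this section $Q\in C^4$.

\subsection{Preliminaries}

\paragraph{Notation.} The constants $c,C$, and those in $O(\cdot)$ and $\asymp$, are absolute unless stated otherwise. We put $\kappa:=n/(n-1)$, $\nu:=\sum_i\delta_{a_i}$ and
\[
U:=\kappa K*\nu+V,\qquad U_i:=\kappa\sum_{j\ne i}K(\cdot-a_j)+V,\qquad\lambda_i:=U_i(a_i).
\]
Then $F_n^D=\sum_i\lambda_i$. By minimality of $\mathbf a$, we have $\lambda_i=\min_\R U_i$ and $U_i'(a_i)=0$.

\paragraph{The kernel.} For $x>0$ and $j=1,2,3$,
\[
K(x)=2\sum_{k\ge1\text{ odd}}\frac{e^{-2kx}}k,\qquad-K'(x)=\frac2{\sinh2x}\le\frac1x,\qquad(-1)^jK^{(j)}(x)\asymp\frac{e^{-2x}}{\min\{x,1\}^j}.
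\]
The function $K+\log|x|$ is smooth and vanishes at $0$, and $\hat K(\xi)=\int Ke^{-i\xi x}dx=\frac\pi\xi\tanh\frac{\pi\xi}4$. For $z<z'$,
\begin{equation}\label{cake}
K(z'-z)=\iint_{x<z,\ y>z'}K''(y-x)\,dxdy .
\end{equation}
Moreover, $K$ is the restriction to $\R$ of the Green function of the strip $|\operatorname{Im}z|<\pi/4$. Hence the \emph{domination principle} holds \cite[Section II.5]{ST}: if $\tau,\tau'$ are finite nonnegative measures of compact support, $\cE(\tau)<\infty$, $\gamma\ge0$ and $K*\tau\le K*\tau'+\gamma$ on $\operatorname{supp}\tau$, then this inequality holds on $\R$.

\paragraph{The continuum minimizer.} By \cite[Theorems 1.5 and 6.5]{KM1}, the support of $\mu$ is an interval $S=[y_1,y_2]$. The density $\rho$ is H\"older continuous on $\R$, and positive and $C^2$ on $(y_1,y_2)$. With $u:=K*\mu$ and $\lambda:=F_n^C/n$,
\begin{equation}\label{EL}
u+V=\lambda\ \text{ on }S,\qquad u+V\ge\lambda\ \text{ on }\R .
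\end{equation}
We set
\[
L:=|S|,\quad\ls:=\min\{L,1\},\quad m:=\frac n{1+L}\asymp\frac{n\ls}L,\quad\eta:=\frac{\dist(\cdot,\partial S)}L,\quad\cL:=L+\log n .
\]
Note that $K(L)=-\log\ls+O(1)$, and so $\log(n/L)-K(L)=\log m+O(1)$.

The Green equilibrium measure $\omega$ of $S$ satisfies $K*\omega=c_S:=\cE(\omega)$ on $S$ and $K*\omega\le c_S$ on $\R$. The substitution $z=e^{2x}$ reduces it to the classical condenser formed by two symmetric intervals. This gives
\begin{equation}\label{omega}
\omega(x)=\frac{\text{const}}{\sqrt{\sinh2(x-y_1)\,\sinh2(y_2-x)}},\qquad c\le L\omega\le C\eta^{-1/2}.
\end{equation}

\paragraph{Cut-off functions.} For Lipschitz $\zeta$ of compact support, let
\[
\cC(\zeta):=\iint_{x<y}K''\Big(\frac{y-x}4\Big)(\zeta(y)-\zeta(x))^2\,dxdy=16\iint K\Big(\frac{x-y}4\Big)\zeta'(x)\zeta'(y)\,dxdy,
\]
where we used \eqref{cake}. Let $S'\subset S$ be an interval and $0<\delta\le|S'|/2$. Then
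\begin{equation}\label{cut}
\cC(\zeta)\le C\log(1+\ls/\delta)\qquad\text{for }\zeta=\min\{1,\dist(\cdot,\R\setminus S')/\delta\}.
\end{equation}
Indeed, $\zeta'$ is a difference of two uniform probability densities. So the last double integral is at most $C/\delta$, and also at most $2K(\delta/4)-2K(L/4)+C$.

\paragraph{Quantile configurations.} For a configuration $\mathbf b$ of any size, let $H(\mathbf b):=\kappa\sum_{k\ne l}K(b_k-b_l)+2\sum_kV(b_k)$. Let $\phi$ be a density of integer mass $N$ whose support is an interval, and let $X:[0,N]\to\R$ be the inverse of its distribution function. Put $\mathbf b^t:=(X(k+t))_{k=0}^{N-1}$, with $t$ uniform in $(0,1)$.

The number of points of $\mathbf b^t$ in $(x,y)$ has mean $M=M(x,y):=\int_x^y\phi$ and equals $\lfloor M\rfloor$ or $\lceil M\rceil$. Its variance is therefore $\psi(M):=\{M\}(1-\{M\})$, where $\{M\}$ is the fractional part. By \eqref{cake}, $\cE(\phi)=\iint_{x<y}K''(y-x)M^2$ and
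\begin{equation}\label{J}
\begin{aligned}
J(\phi)&:=\int_0^1H(\mathbf b^t)\,dt=\kappa\cE(\phi)-\kappa R(\phi)+2\int V\phi,\\
R(\phi)&:=\iint_{x<y}K''(y-x)\big(M-\psi(M)\big)\,dxdy .
\end{aligned}
\end{equation}
If $N=n-1$ and $\operatorname{supp}\phi\subset S$, we insert $V=\lambda-u$, use $I_n^C=2n\lambda-\cE(\mu)$ and complete the square. The result is
\begin{equation}\label{square}
J(\phi)+2\lambda=I_n^C+\frac1n\cE(\mu)+\frac1\kappa\cE(\kappa\phi-\rho)-\kappa R(\phi).
\end{equation}

\subsection{Uniform bounds valid at all scales}

\begin{lem}[Scales]\label{l:scale}
\emph{(a)} $0\in S$. On $S$ we have $0\le u-nK(L)\le Cm$, $V\le Cm$ and $u\ge cm\eta$. Moreover $0\le c_S-K(L)\le Cm/n$.

\emph{(b)} $L\le C\alpha$ and $1+L\asymp1+\alpha$.

\emph{(c)} For all $i$, $a_i\in S$ and $\lambda_i\le\lambda=\int U_i\,d\omega$.
\end{lem}

\begin{proof}
(a) The function $u$ decreases strictly away from $S$, so \eqref{EL} forces $0\in S$ and $\lambda=\max u$. On $S$, the function $u-nK(L)$ is nonnegative and concave, and its mean is at most $\frac{2n}L\int_0^Lx|K'(x)|dx\le Cm$. Its maximum is at most twice its mean. This also bounds $V=u(0)-u$ and $nc_S=\int u\,d\omega$. Finally $\lambda\ge\frac1L\int_Su\ge\frac nL\int_0^{L/2}K\ge cm$, and $u\ge\lambda\eta$ by concavity.

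(b) If $\alpha\le L/2$, then $[0,\alpha]$ or $[-\alpha,0]$ lies in $S$, whence $n\le Cm\alpha$. So $L\le C\alpha$ in all cases. Since $K(x+1)\le e^{-2}K(x)$, we have $V\ge\lambda-u\ge\lambda/2$ at distance at least $1$ from $S$. Hence $n\ge cm(\alpha-L-1)$.

(c) We have $\lambda_i\le\int U_i\,d\omega\le nc_S+\int V\,d\omega=\lambda$. On $S$,
\[
u=\lambda-V\le\kappa\sum_{j\ne i}K(\cdot-a_j)+\lambda-\lambda_i .
\]
By domination this also holds at $a_i$, that is, $(u+V)(a_i)\le\lambda$. As $u+V$ is strictly convex on either side of $S$, \eqref{EL} implies $a_i\in S$. Since this holds for every particle, $\int U_i\,d\omega=\lambda$.
\end{proof}

\begin{lem}[Mass of short intervals]\label{l:count}
Let $I$ be an interval with $|I|\le\ls$. Then $\mu(I)\le Cm\sqrt{|I|/\ls}$ and $\nu(I)\le C(1+m)$. If $m\ge1$, then $\nu(I)^2\le1+Cm^2|I|/\ls$.
\end{lem}

\begin{proof}
By Lemma \ref{l:scale}, $\int(K(x-y)-K(L))\,d\mu(y)\le Cm$ on $S$, and
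\[
\kappa\sum_{j\ne i}\big(K(a_i-a_j)-K(L)\big)=\lambda_i-V(a_i)-nK(L)\le u(a_i)-nK(L)\le Cm .
\]
As $K(\ls/2)-K(L)\ge c$, we get $\mu(I)\le Cm$ and $\nu(I)\le C(1+m)$.

Now let $(\tau,\theta)=(\mu,1)$, or let $(\tau,\theta)=(\nu,\kappa)$ and $m\ge1$. Let $\xi$ be affine or the indicator of a half-line. The force balance ($u'+V'=0$, respectively $U_i'(a_i)=0$) gives
\[
\int\xi V'\,d\tau=\theta\iint_{x<y}(\xi(y)-\xi(x))\,|K'(y-x)|\,d\tau(x)d\tau(y).
\]
Take $\xi(x)=x-\frac12(y_1+y_2)$. The right-hand side is at most $Cnm$, since $z|K'(z)|\le Ce^{-z}$. By convexity, $\frac L2|V'|\le\max_SV+\xi V'$ on $S$. Therefore $\int|V'|\,d\tau\le Cnm/L\le Cm^2/\ls$.

Next take $\xi=1_{(z,\infty)}$. We obtain
\[
\tau(I\cap(-\infty,z])\;\tau(I\cap(z,\infty))\le Cm^2|I|/\ls .
\]
It remains to choose $z$ so that it splits $\tau(I)$ as evenly as possible.
\end{proof}

\begin{lem}[Bounds on $u$ and $\rho$]\label{l:rho}
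If $|x-x'|\le\ls$, then $|u(x)-u(x')|\le Cm\sqrt{|x-x'|/\ls}$. Moreover,
\[
\Big\|\rho-\frac4{\pi^2}u\Big\|_{3/2}\le Cm\ls^{-1/3},\qquad\|\rho\|_{3/2}\le CnL^{-1/3},\qquad\Ent(\rho)=n\log\frac nL+O(n).
\]
\end{lem}

\begin{proof}
With $t=\min\{|x-y|,|x'-y|\}$ we have $|K(x-y)-K(x'-y)|\le Ce^{-t}\log(1+|x-x'|/t)$. The first claim follows from Lemma \ref{l:count} by summing over dyadic ranges of $t$.

The function $u$ is concave on $S$ and convex on either side of $S$. So with $d=\dist(x,\partial S)$ we have $d|u'(x)|\le\max_\pm|u(x\pm d)-u(x)|$. Hence
\begin{equation}\label{du}
|u'(x)|\le Cm\min\{(\ls d)^{-1/2},d^{-1}\}.
\end{equation}
For $d\ge\ls$ we used $0\le u\le Cm$ if $L\ge1$, and $|u'(x)|\le n/d$ if $L<1$. Thus $\|u'\|_{3/2}\le Cm\ls^{-1/3}$. Now
\begin{equation}\label{mult}
\hat\rho-\frac4{\pi^2}\hat u=\frac1{i\pi}\Big(\coth\frac{\pi\xi}4-\frac4{\pi\xi}\Big)\widehat{u'},
\end{equation}
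and a multiplier of bounded variation is bounded on $L^{3/2}$ by the Marcinkiewicz theorem. This gives the first norm bound. The second follows since $u\le Cn/L$ on $S$. Finally, Jensen's inequality gives
\[
0\le\frac1n\int\rho\log\frac{L\rho}n\le2\log\Big(\frac1n\int\rho\sqrt{\frac{L\rho}n}\Big)\le C.\qedhere
\]
\end{proof}

Together with Lemma \ref{l:scale}(a), this yields
\begin{equation}\label{size}
\Ent(\rho)-\frac1n\cE(\mu)=n\log m+O(n).
\end{equation}

\begin{lem}[Rough bounds]\label{l:rough}
Both $\Delta I$ and $\Delta F$ lie between $cnm/(1+m)$ and $Cnm$.
\end{lem}

\begin{proof}
The upper bounds follow from $I_n^D\ge F_n^D\ge n^2K(L)$ and $F_n^C\le I_n^C\le n^2K(L)+Cnm$.

By \eqref{J} with $\phi=\rho$,
\[
\Delta I\ge I_n^C-J(\rho)=\iint_{x<y}K''(y-x)\,\frac{M(n-M)-n\psi(M)}{n-1}\,dxdy .
\]
The fraction is invariant under $M\mapsto n-M$. It equals $M^2$ for $M\le1$ and is at least $M/4$ for $1\le M\le n/2$. In particular it is nonnegative. If $r=y-x\le c\ls$, then $M\le m/2$ by Lemma \ref{l:count}, so the fraction is at least $cM^2/(1+m)$. By Cauchy--Schwarz, $\int M(x,x+r)^2dx\ge n^2r^2/(2L)$. Integrating in $r$ gives $\Delta I\ge cn^2\ls/(L(1+m))$, as claimed.

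For $\Delta F$, fix $i$. The points $a_j$, $j\ne i$, cut $S$ into intervals $W$. Each $W$ contains an interval of length $r=\min\{|W|,1\}$ on which $U_i''\ge K''(r)\ge cr^{-2}$. As $U_i\ge\lambda_i$, this gives $\int_W(U_i-\lambda_i)\ge cr$. The sum of these lengths $r$ is at least the measure of $S\cap\bigcup_{j\ne i}[a_j-\frac12,a_j+\frac12]$, which is at least $cn\ls/(1+m)$ by Lemma \ref{l:count}. By \eqref{omega},
\[
\lambda-\lambda_i=\int(U_i-\lambda_i)\,d\omega\ge\frac{cm}{1+m}.
\]
Summing over $i$ completes the proof.
\end{proof}

Lemmas \ref{l:scale}(b) and \ref{l:rough} prove Theorem \ref{t:1} when $m$ is below any given absolute constant. In that case $nm$, $n|\log m|$ and $n$ are all $O(1+L)$, so \eqref{size} also gives Theorem \ref{t:2}. \emph{In the rest of this section $m$ exceeds a large absolute constant.} We write $o(1)$ for quantities which tend to $0$ as $m\to\infty$, uniformly in all other data. Note that $\cL/n=o(1)$.

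\subsection{Uniform bounds on the gaps}

For $1\le k<n$ let $I_k:=[a_k,a_{k+1}]$. Let $I_0:=[y_1,a_1]$, $I_n:=[a_n,y_2]$ and $\ell_k:=|I_k|$. For $1\le k,l<n$ with $k\ne l$, and for $p\ne k,k+1$, put $a_k^t:=a_k+t\ell_k$ and
\[
c_{kl}:=\int_0^1K''(a_k^t-a_l^t)\,dt,\qquad D_{kp}:=\ell_k\int_{I_k}K''(x-a_p)\,dx,\qquad v_k:=\frac{\ell_k}\kappa\int_{I_k}V''.
\]
Given $i<j$, we move a vacancy from $a_j$ to $a_i$ and consider the convex function
\[
h_{ij}(t):=H(a_1,\dots,a_{i-1},a_i^t,\dots,a_{j-1}^t,a_{j+1},\dots,a_n),\qquad0\le t\le1 .
\]
We have $h_{ij}(0)=I_n^D-2\lambda_j$ and $h_{ij}(1)=I_n^D-2\lambda_i$. The force balance gives $h_{ij}'(0)=-2\kappa\Sigma^-$ and $h_{ij}'(1)=2\kappa\Sigma^+$, where
\[
\Sigma^+:=\sum_{i\le k<j}\ell_k|K'(a_{k+1}-a_i)|,\qquad\Sigma^-:=\sum_{i\le k<j}\ell_k|K'(a_j-a_k)|.
\]
Integrating $h_{ij}''$ over $(0,1)$, we find
\begin{equation}\label{vac}
\Sigma^++\Sigma^-=\cD_{ij}+\sum_{i\le k<j}\,\sum_{p\notin[i,j]}D_{kp},\qquad
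\cD_{ij}:=\sum_{i\le k<j}v_k+\sum_{i\le k<l<j}c_{kl}(\ell_k-\ell_l)^2 .
\end{equation}

\begin{lem}[Regularity of the gaps]\label{l:gap}
\emph{(a)} For $1\le k<n$, $\ell_k\ge c\ls m^{-2}$ and $v_k+\sum_pD_{kp}\le2$. Neighbours among $\ell_1,\dots,\ell_{n-1}$ differ by a factor of at most $3$.

\emph{(b)} $\Sigma^\pm\le C\log m$ and $|\lambda_i-\lambda_j|\le C\log m$.

\emph{(c)} Let $\zeta$ be Lipschitz and vanish outside $[a_1,a_n]$, and let $\zeta_k$ be its mean over $I_k$. Then
\[
\sum_k\zeta_k^2v_k+\sum_{k<l}c_{kl}(\zeta_k\ell_k-\zeta_l\ell_l)^2\le\cC(\zeta).
\]
\end{lem}

\begin{proof}
(a) The first bound follows from Lemma \ref{l:count}. For $(i,j)=(k,k+1)$, \eqref{vac} reads $v_k+\sum_pD_{kp}=2\ell_k|K'(\ell_k)|\le2$. Keeping only $p=k+2$ or $p=k-1$, we get $|K'(\ell_{k\pm1})|\le3|K'(\ell_k)|$. Hence $\ell_k\le3\ell_{k\pm1}$.

(b) Comparison with an integral gives $\Sigma^+\le1+K(\ell_i)-K(L)\le C\log m$, and likewise for $\Sigma^-$. The second bound follows from the convexity of $h_{ij}$.

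(c) Subtracting the force balances at $a_{k+1}$ and $a_k$ gives
\[
\frac{v_k}{\ell_k}+\sum_{l\ne k}c_{kl}(\ell_k-\ell_l)=|K'(a_{k+1}-a_1)|+|K'(a_n-a_k)| .
\]
Multiply by $\zeta_k^2\ell_k$ and sum over $k$. This shows that the left-hand side in (c) equals
\[
\sum_{k<l}c_{kl}\ell_k\ell_l(\zeta_k-\zeta_l)^2+\sum_k\zeta_k^2\ell_k\big(|K'(a_{k+1}-a_1)|+|K'(a_n-a_k)|\big).
\]
By (a), $a_l^t-a_k^t\ge\frac14(a_{l+1}-a_k)$, so $c_{kl}\le K''((y-x)/4)$ on $I_k\times I_l$. By Jensen's inequality, the first sum is at most the part of $\cC(\zeta)$ in which $x,y\in[a_1,a_n]$. The second is at most the part in which exactly one of $x,y$ lies in $[a_1,a_n]$.
\end{proof}

\begin{lem}[Rough bounds on the potential]\label{l:pot}
\emph{(a)} If $a_j$ is a particle nearest to $x\in S$, then $|U_j(x)-\lambda|\le C\log m$. In particular $\lambda-\lambda_j\le C\log m$ for all $j$.

\emph{(b)} Let $x\in S$ with $\eta(x)\ge m^{-1/4}$. Then $G(x):=\sum_pe^{-2|x-a_p|}\ge cm\eta(x)$, and $\ell_k\le\ls m^{-1/3}$ whenever $x\in I_k$, $0\le k\le n$. In particular $\ell_0,\ell_n\le Lm^{-1/4}$.

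\emph{(c)} $\nu([a_1,a_1+\min\{\ell_0,\ls\}])\le C\log m$, and symmetrically at $a_n$.
\end{lem}

\begin{proof}
(a) Let $\e:=\ls m^{-4}$. Let $\tau_p$ be the uniform probability measure on an interval in $S$ of length $\e$ containing $a_p$, and put $\tau:=\kappa\sum_p\tau_p$. On $S$ we have $0\le K*\tau_p-K(L)\le C\log m$.

Suppose $a_j$ is nearest to $x$. By Lemmas \ref{l:count} and \ref{l:gap}(a), moving $x$ and each $a_p$ by at most $\e$ changes $\sum_{p\ne j}K(x-a_p)$ by at most $C\e m^3/\ls\le C$. By Lemma \ref{l:rho}, it changes $u(x)$ by at most $C$. Therefore, on $\operatorname{supp}\tau$,
\[
K*\tau-u\le\gamma:=\max_p\lambda_p-\lambda+\kappa K(L)+C\log m .
\]
By domination, $K*\tau-u\le\max\{\gamma,0\}$ on $\R$. Integrating against $\omega$ gives $\kappa c_S\le\max\{\gamma,0\}$, so $\gamma\ge\kappa K(L)$. With Lemma \ref{l:gap}(b) we conclude that $U_j\ge\lambda_j\ge\lambda-C\log m$. In the other direction,
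\[
U_j(x)-\lambda\le(K*\tau-u)(x)-\kappa K(L)+C\le C\log m .
\]

(b) For $L\le1$ we have $G\ge e^{-2}n$ on $S$. Let $L>1$. On $S$,
\[
2K*\nu\ge\lambda_1-V\ge u-C\log m\ge cm\eta-C\log m .
\]
Average this over the interval of length $\frac14$ which starts at $x$ and points towards the middle of $S$. This gives the bound on $G$.

Let $r=\min\{\ell_k,\ls\}$. There is an interval in $I_k$ of length $r/2$ which contains $x$ and on which one particle $a_j$ is nearest. On it, $U_j''\ge c\ls^{-2}(G(x)-1)\ge c\ls^{-2}m^{3/4}$. By (a), $r^2\ls^{-2}m^{3/4}\le C\log m$, which proves the bound on $\ell_k$.

(c) Let $r=\min\{\ell_0,\ls\}$. On $[a_1-r,a_1]$ we have $U_1''\ge K''(2r)\,\nu((a_1,a_1+r])$. Now apply (a).
\end{proof}

Next we attach two densities to $\mathbf a$. The first is $\sigma:=\kappa\sum_{k=1}^{n-1}\ell_k^{-1}1_{I_k}$, which has mass $n$. The second is a continuous version $\tilde\sigma:=\frac nLe^f$ on $S$. To define $f$, put
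\[
f(a_k):=f_k:=\log\frac L{n\min\{\ell_k,\ls\}}\quad(1\le k<n),\qquad f(a_n):=f_n:=f_{n-1},
\]
and interpolate linearly on $[a_1,a_n]$. On $I_0$ put
\[
f(a_1-t):=\chi(t)f(a_1+t)-(1-\chi(t))\log m,
\]
where $\chi$ is $1$ on $[0,\ls/4]$, $0$ on $[\ls/2,\infty)$ and affine in between. Define $f$ on $I_n$ symmetrically. Then $-\log(2m)\le f\le C\log m$. We write $\cH(\phi|\phi'):=\int_S(\phi\log(\phi/\phi')-\phi+\phi')\ge0$ for the relative entropy.

\begin{lem}[The logarithm of the particle density]\label{l:f}
\emph{(a)} $\int_S(e^f+\eta^4e^{-f})\le CL$. In particular $\int_Sf^4\le CL$.

\emph{(b)} $\cH(\sigma|\tilde\sigma)\le C\cL$.

\emph{(c)} $\big(\int_Sf(\sigma-\rho)\big)^2\le C\cL\,\cE(\sigma-\rho)$.
\end{lem}

\begin{proof}
Let $\delta_k:=|f_{k+1}-f_k|\le\log3$. If $\delta_k\ne0$, then $\ell_k,\ell_{k+1}\le3$ and $c_{k,k+1}\ge c\ell_k^{-2}$. By \eqref{vac} and Lemma \ref{l:gap}(b),
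\begin{equation}\label{delta}
\sum_k\delta_k^2\le C\cD_{1n}\le C\log m .
\end{equation}

(a) The bound on $\int e^f$ is immediate from the definition, and $\eta^4e^{-f}\le C$ where $\eta\le3m^{-1/4}$. By Lemma \ref{l:pot}(b), the rest of $S$ is covered by the gaps $I_k\subset\{\eta\ge2m^{-1/4}\}$.

Take $\zeta$ from \eqref{cut} with $S'=[a_1,a_n]$ and $\delta=|S'|/2$, and put $z_l:=\zeta_l\ell_l$. Fix $k$ as above; then $\zeta_k\asymp\eta$ on $I_k$. For $l\ne k$ let $w_l:=\min_{x\in I_l}e^{-2|x-a_k|}$. Then
\[
c_{kl}\ge c\ls^{-2}w_l,\qquad\sum_lw_l\ge G(a_k)-2\ge cm\eta(a_k),\qquad\sum_lw_lz_l\le\int_Se^{-2|x-a_k|}dx\le\ls .
\]
Using $(z_k-z_l)^2\ge z_k^2-2z_kz_l$, we obtain
\[
m\eta(a_k)z_k^2\le C\ls z_k+C\ls^2\sum_{l\ne k}c_{kl}(z_k-z_l)^2 .
\]
By Lemma \ref{l:gap}(c), the sum over these $k$ is at most $C\ls L$. As $\int_{I_k}\eta^4e^{-f}\le C\frac nL\eta(a_k)z_k^2$, this proves (a).

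(b) For $1\le k<n$, the gap $I_k$ contributes at most $C(\delta_k^2+n^{-2})$ if $\ell_k\le\ls$. Otherwise $\ls=1$, and it contributes at most $C\ell_k$. The interval $I_0$ contributes $\int_{I_0}\tilde\sigma\le C\log m+n\ell_0/(Lm)\le C\cL$, by Lemma \ref{l:pot}(c). The same holds for $I_n$.

(c) Let $[f]_A^2$ be the integral of $(f(x)-f(y))^2/(x-y)^2$ over $\{x,y\in A:|x-y|<1\}$. We first take $A=[a_1,a_n]$. Pairs in equal or adjacent gaps contribute at most $C\sum\delta_k^2$.

Let $x\in I_k$ and $y\in I_l$ with $l\ge k+2$ and $y-x<1$. Then $a_{l+1}-a_k\le7(y-x)$, so $(y-x)^{-2}\le Cc_{kl}$. Furthermore,
\[
|f(x)-f(y)|\le|f_k-f_l|+\delta_k+\delta_l,\qquad\ell_k\ell_l(f_k-f_l)^2\le(\ell_k-\ell_l)^2,
\]
and $\sum_{l:|l-k|\ge2}\iint_{I_k\times I_l}(y-x)^{-2}\le C$ for each $k$. So $[f]_{[a_1,a_n]}^2\le C\cD_{1n}\le C\log m$.

The reflections at $a_1$ and $a_n$ increase this by a bounded factor. The cut-off $\chi$ adds at most $C\log^2m$. It is active only if $\max\{\ell_0,\ell_n\}>\ls/4$, and then $L\ge m^{1/4}/4$ by Lemma \ref{l:pot}(b). Hence $[f]_S^2\le C\cL$.

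Finally extend $f$ to $\R$ by reflecting at $\partial S$ and cutting off at scale $\ls$. By (a),
\[
\|f\|_{H^{1/2}(\R)}^2\le C[f]_S^2+C\ls^{-1}\int_Sf^2\le C\cL .
\]
Since $1/\hat K(\xi)\le C(1+|\xi|)$, (c) follows from Plancherel's theorem and Cauchy--Schwarz.
\end{proof}

\subsection{Lower bound on the energy difference}

The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{l:R}
Let $\phi$ have integer mass $N\le n$ and vanish outside $[x_0,x_1]\subset S$. On $[x_0,x_1]$, let it be piecewise $C^1$ and bounded away from $0$.

\emph{(a)} $R(\phi)\le\Ent(\phi)+CL$.

\emph{(b)} If $\phi=\rho$ on $[x_0,x_1]$, then $R(\phi)\ge\Ent(\phi)-C\cL-C\cD(\phi)$, where
\[
\cD(\phi):=\iint_{x_0<x<y<x_1,\ y-x<1}\frac{(\phi(x)-\phi(y))^2}{\phi(x)\phi(y)(y-x)^2}\,dxdy .
\]
\end{lem}

Differentiating \eqref{EL} twice, as in \cite[Lemma 3.7]{MT}, gives
\[
\text{p.v.}\int_\R(\rho(x)-\rho(y))K''(x-y)\,dy=V''(x)\ge0\qquad\text{on }(y_1,y_2).
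\]
Let $\zeta$ be Lipschitz with compact support in $(y_1,y_2)$. We multiply by $\zeta^2/\rho$, integrate and symmetrize. This yields
\begin{equation}\label{cacc}
\iint_{y_1<x<y<y_2}K''(y-x)\rho(x)\rho(y)\Big(\frac{\zeta(x)}{\rho(x)}-\frac{\zeta(y)}{\rho(y)}\Big)^2
\le\iint_{x<y}K''(y-x)(\zeta(x)-\zeta(y))^2\le\cC(\zeta).
\end{equation}
Let $\phi$ be obtained from $\rho$ by removing mass $\frac12$ at each end of $S$. By Lemma \ref{l:count}, its support is at distance at least $c\ls m^{-2}$ from $\partial S$. So \eqref{cut} and \eqref{cacc} give $\cD(\phi)\le C\log m$.

The removed part $\tau:=\rho-\phi$ is a probability density. By Lemma \ref{l:count}, on $S$,
\begin{equation}\label{edge}
K*\tau-K(L)\le\int_0^L|K'(r)|\min\{1,Cm\sqrt{r/\ls}\}\,dr\le C\log m .
\end{equation}
Since $\kappa\phi-\rho=\kappa(\rho/n-\tau)$, we get
\[
\cE(\kappa\phi-\rho)\le\kappa^2\big(\cE(\rho/n)+\cE(\tau)-2K(L)\big)\le C\log m .
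\]
Jensen's inequality and Lemma \ref{l:rho} give
\[
\int\tau\log\frac{L\rho}n\le2\log\int\rho\sqrt{\frac{L\rho}n}\le C\log n,\qquad\int\phi\log\frac{L\phi}n\ge-1 .
\]
Hence $\kappa\Ent(\phi)\ge\Ent(\rho)-C\log n$.

To any configuration of $n-1$ points in $S$, add one point distributed according to $\omega$. On average this increases $H$ by $2nc_S+2\int V\,d\omega=2\lambda$. Thus $I_n^D\le J(\phi)+2\lambda$. By \eqref{square} and Lemma \ref{l:R}(b),
\begin{equation}\label{low}
\Delta I+\frac1n\cE(\mu)\ge\Ent(\rho)-C\cL .
\end{equation}

\subsection{Upper bound on the energy difference}

The quantile configurations of $\sigma/\kappa$ are $(a_k^t)_{k=1}^{n-1}$. By convexity and Lemma \ref{l:pot}(a),
\[
J(\sigma/\kappa)=\int_0^1h_{1n}\le I_n^D-\lambda_1-\lambda_n\le I_n^D-2\lambda+C\log m .
\]
By \eqref{square} and Lemma \ref{l:R}(a),
\begin{equation}\label{up}
\Delta I+\frac1n\cE(\mu)\le\Ent(\sigma)-\frac12\cE(\sigma-\rho)+C\cL .
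\end{equation}
Since $\sigma$ and $\rho$ have the same mass, Lemma \ref{l:f} gives
\begin{equation}\label{ent}
\Ent(\sigma)-\Ent(\rho)=\cH(\sigma|\tilde\sigma)-\cH(\rho|\tilde\sigma)+\int_Sf(\sigma-\rho)\le C\cL-\cH(\rho|\tilde\sigma)+\frac14\cE(\sigma-\rho).
\end{equation}
Together, \eqref{low}--\eqref{ent} prove Theorem \ref{t:2}. By \eqref{size}, they also prove Theorem \ref{t:1} for $\Delta I$. In addition they show that $\cE(\sigma-\rho)\le C\cL$ and
\begin{equation}\label{close}
|\Ent(\sigma)-\Ent(\rho)|\le C\cL,\qquad\int_S\big(\sqrt\rho-\sqrt{\tilde\sigma}\big)^2\le\cH(\rho|\tilde\sigma)\le C\cL .
\end{equation}

\subsection{The potential difference}\label{s:F}

We start from the identities
\begin{equation}\label{start}
F_n^D=\sum_i\lambda_i,\qquad\frac{F_n^C}n=\int U\,d\omega-\kappa c_S .
\end{equation}
The main point is that $\lambda_i-\frac12\log\ell_i$ is almost independent of $i$.

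\paragraph{Step 1: good indices.} Let $r:=\lceil\log^3m\rceil$. We call $i$ and $I_i$ \emph{good} if all $k$ with $|k-i|\le r+1$ satisfy
\[
1\le k\le n-2,\qquad\eta(a_k)\ge2m^{-1/4},\qquad\delta_k\le m^{-1/20}.
\]
All other indices and gaps, including $I_0$ and $I_n$, are \emph{bad}. By \eqref{delta} and Lemma \ref{l:pot}(b), all but $Cm^{1/10}\log^4m$ bad indices satisfy $\eta(a_i)\le3m^{-1/4}$. By Lemma \ref{l:count},
\begin{equation}\label{tail}
\nu(\{\eta\le t\})\le C(1+n\sqrt t).
\end{equation}
So there are at most $Cnm^{-1/8}$ bad indices, and the bad gaps have total length at most $CLm^{-1/5}$.

Fix a good index $j_0$ with $\eta(a_{j_0})\ge\frac14$. We also count the indices with $0<|i-j_0|\le r$ as bad. This does not affect the two bounds.

\paragraph{Step 2: the values $\lambda_i$.} Let $i<j$ be good with $j-i>r$. For a function $g$ on $[0,1]$ put
\[
T[g]:=g(1)-g(0)-\tfrac12\big(g'(0)+g'(1)\big).
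\]
Then $|T[g]|\le\int_0^1|g''|$ and $|T[g]|\le\int_0^1|g'''|$. We apply $T$ to $h_{ij}/(2\kappa)$, term by term. The terms with $V$ and those with two moving particles contribute a quantity $e_{ij}$ with $|e_{ij}|\le\cD_{ij}$. With $T_{kp}:=T[t\mapsto K(\dist(a_p,I_k)+t\ell_k)]$ we obtain
\begin{equation}\label{wkb}
\frac{\lambda_j-\lambda_i}\kappa=\Big(\frac{\Sigma^+}2+\sum_{p<i\le k<j}T_{kp}\Big)-\Big(\frac{\Sigma^-}2+\sum_{i\le k<j<p}T_{kp}\Big)+e_{ij}.
\end{equation}
In the first bracket we write
\[
\Sigma^+=\ell_i|K'(\ell_i)|+K(\ell_i)-K(a_j-a_i)-\sum_{i<k<j}T_k',
\]
where $T_k':=\int_{I_k}\big(|K'(x-a_i)|-|K'(a_{k+1}-a_i)|\big)dx\in[0,D_{ki}]$.

Consider first the distant terms. Let $i\le k<j$, $k-p>r$ and $d:=a_k-a_p$. We claim that $\ell_k\le Cr^{-1/2}\min\{d,1\}$. For $d\ge1$ this follows from Lemma \ref{l:pot}(b). For $d<1$ it follows from
\[
2\ge\sum_{p\le q<k}D_{kq}\ge r\ell_k^2K''(4d).
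\]
Since $|K'''(x)|\le CK''(x)/\min\{x,1\}$, the claim gives $|T_{kp}|\le Cr^{-1/2}D_{kp}$. By \eqref{vac} and Lemma \ref{l:gap}(b), these terms add up to $O(r^{-1/2}\log m)=o(1)$. Likewise,
\[
\sum_{i+r<k<j}T_k'\le Cr^{-1/2}\int_{\ell_i}^L\min\{x,1\}K''(x)\,dx\le Cr^{-1/2}\log m=o(1).
\]

There remain $O(r^2)$ terms. They involve only gaps of length $\ell_i(1+O(rm^{-1/20}))$, and $\ell_i\le m^{-1/3}$. For the kernel $-\log|x|$ these terms are invariant under dilation. So each of them differs by $O(rm^{-1/20})$ from its value for $K=-\log|x|$ and $a_k=k$. Hence the first bracket equals
\[
\tfrac12K(\ell_i)-\tfrac12K(a_j-a_i)+\theta_r+o(1),
\]
where $\theta_r$ depends only on $r$. By reflection, the second bracket equals the same expression with $\ell_{j-1}$ in place of $\ell_i$. As $K(\ell_i)-K(\ell_{j-1})=f_i-f_j+o(1)$, we conclude that
\[
\lambda_j+\tfrac12f_j=\lambda_i+\tfrac12f_i+\kappa e_{ij}+o(1).
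\]

Now take one of the two indices equal to $j_0$, and put $\Lambda:=\lambda_{j_0}+\frac12f_{j_0}=\lambda+O(\log m)$. We bound $\cD_{ij}$ by Lemma \ref{l:gap}(c) and \eqref{cut}, with $S'=[a_1,a_n]$ and $\delta=\min\{a_i-a_1,a_n-a_j\}$. For all good $i$ we obtain
\begin{equation}\label{lam}
\lambda_i=\Lambda-\tfrac12f_i+e_i+o(1),\qquad|e_i|\le C\log\Big(1+\frac{C\ls}{L\eta(a_i)}\Big)\le\frac C{((1+L)\eta(a_i))^{1/4}} .
\end{equation}
By \eqref{omega} and \eqref{tail},
\[
\bar e:=\sum_{i\text{ good}}\Big(\frac1n+\omega(I_i)\Big)|e_i|\le C(1+L)^{-1/4}.
\]

\paragraph{Step 3: the potential in a good gap.} Let $i$ be good and $g(t):=U_i(a_i^t)/\kappa$ for $0\le t<1$. Then $g'(0)=0$. In $g''$, the particle $a_{i+1}$ contributes $(1-t)^{-2}+o(1)$. The other particles with index within $r$ of $i$ contribute $\sum_{p\in\mathbb Z\setminus\{0,1\}}(t-p)^{-2}+o(1)$, uniformly in $t$.

This last sum has integral $2$ over $(0,1)$. Since $v_i+\sum_pD_{ip}\le2$, the remaining contributions to $g''$, which are nonnegative, have integral $o(1)$. Integrating twice gives $g(t)=g(0)+\log\frac{\pi t}{\sin\pi t}+o(1)$. Thus, uniformly in $t\in(0,1)$,
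\[
U(a_i^t)=\lambda_i+\kappa\log\frac\pi{\ell_i\sin\pi t}+o(1).
\]
By \eqref{omega}, $\omega$ is constant on $I_i$ up to a factor $1+O(m^{-1/12})$. Since $\int_0^1\log\sin\pi t\,dt=-\log2$, \eqref{lam} shows that the $\omega$-mean over $I_i$ of
\[
Y:=U-\Lambda-\kappa\log\frac{2\pi n}L-\frac f2
\]
equals $e_i+o(1)$.

\paragraph{Step 4: conclusion.} By Lemma \ref{l:pot}(a), on all of $S$,
\[
|Y(x)|\le C\log m+2\log_+\frac\ls{\min_j|x-a_j|}.
\]
So the norm of $Y$ in $L^4(S,dx/L)$ is at most $C\log m$. Moreover $L\omega$ is bounded in $L^{3/2}(S,dx/L)$. By H\"older's inequality, the bad gaps contribute $o(1)$ to $\int Y\,d\omega$. Hence $\int Y\,d\omega=O(\bar e)+o(1)$.

Similarly, $\lambda_i-\Lambda+\frac12f_i=O(\log m)$ for bad $i$. So
\[
\frac{F_n^D}n=\Lambda-\frac1{2n}\sum_if_i+O(\bar e)+o(1).
\]
By the definition of $f$ and \eqref{close},
\[
\log\frac{2\pi n}L+\frac1n\sum_if_i=\frac{\Ent(\sigma)}n+o(1)=\frac{\Ent(\rho)}n+o(1).
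\]
We insert all this in \eqref{start} and use $(\kappa-1)(\log(2\pi n/L)-c_S)=o(1)$. The unknown $\Lambda$ cancels, and we arrive at
\begin{equation}\label{F}
\frac{\Delta F}n=\frac{\Ent(\rho)}{2n}+\frac12\int\log(2\pi\tilde\sigma)\,d\omega-c_S+O(\bar e)+o(1).
\end{equation}
By Lemma \ref{l:f}(a), $\int|f|\,d\omega\le C$. With Lemmas \ref{l:scale} and \ref{l:rho}, the right-hand side of \eqref{F} is $\log(n/L)-K(L)+O(1)=\log m+O(1)$. This completes the proof of Theorem \ref{t:1}.

\subsection{The terms of order $n$}

Here we prove Theorem \ref{t:3}. Limits are taken along the given sequences, and convergence in measure refers to $dx/L$ on $S$.

(i) We have $L\to\infty$ and $m\to\infty$. Hence $c_S$, $\bar e$ and $\cE(\mu)/n^2$ tend to $0$.

By \eqref{EL}, $u\ge(\lambda-V)_+$, with equality on $S$. Moreover $\int\frac4{\pi^2}u=n$ and $\int_{\R\setminus S}u\le Cm$. It follows that $\lambda_0\ge\lambda$, $S\subset S_0$ and $\|\rho_0-\frac4{\pi^2}u\|_1\le Cm$. By Lemma \ref{l:rho}, $\|\rho-\rho_0\|_1=o(n)$.

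As $\rho_0$ is concave on $S_0$, we have there
\[
\frac{\dist(\cdot,\partial S_0)}{|S_0|}\le\frac{|S_0|\rho_0}n\le2 .
\]
Since $\int_{S_0\setminus S}\rho_0=o(n)$, this implies $|S_0|/L\to1$. It also implies that $f_0:=\log(L\rho_0/n)$ is bounded in $L^4(S_0,dx/L)$. The $L^1$ convergence and the $L^{3/2}$ bound on $\rho$ give $\Ent(\rho)=\Ent(\rho_0)+o(n)$. So the formula for $\Delta I$ follows from Theorem \ref{t:2}.

By \eqref{close}, $e^f-e^{f_0}\to0$ in measure. As $f$ and $f_0$ are bounded in $L^4(S,dx/L)$, also $f-f_0\to0$ in measure. By \eqref{omega}, $L\omega\to1$ in measure. H\"older's inequality now gives $\int f\,d\omega-|S_0|^{-1}\int_{S_0}f_0\to0$. The formula for $\Delta F$ follows from \eqref{F}.

(ii) Constants may now depend on $Q$ and on the bounds on $\beta/n$. We have $L\le C$ and $m\asymp n$.

Apply \eqref{cacc} to the functions \eqref{cut} with $\delta=|S'|/2$, and let $S'$ increase to $S$. Since $K''\ge cL^{-2}$ on $(0,L]$, expanding the square gives $n\int_S\eta^2/\rho\le CL^2$. With Lemma \ref{l:rho}, this shows that $\log(L\rho/n)$ is bounded in $L^4(S,dx/L)$. As in (i), \eqref{close} then allows us to replace $\tilde\sigma$ by $\rho$ in \eqref{F}.

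It remains to show that $\bar e\to0$. By the bound in \eqref{lam}, it suffices to prove that $e_{ij}\to0$ uniformly for $a_i,a_j\in\{\eta\ge\e\}$, for each fixed $\e>0$.

The terms of $e_{ij}$ which involve $V$ add up to at most $\sum_k\ell_k^2\operatorname{osc}_{I_k}V''$ in absolute value. This tends to $0$, because $\operatorname{osc}_{I_k}V''=o(n)$ and, by Lemma \ref{l:f}(a), $\sum_{i\le k<j}\ell_k^2\le C_\e/n$.

The term for a moving pair $k<l$ is bounded by
\[
Cq_{kl}\,c_{kl}(\ell_k-\ell_l)^2,\qquad q_{kl}:=\frac{|\ell_k-\ell_l|}{a_{l+1}-a_k}.
\]
Since $\cD_{ij}\le C_\e$, we only need that $q_{kl}\to0$ uniformly. If $a_{l+1}-a_k\ge Lm^{-1/4}$, this follows from Lemma \ref{l:pot}(b). Otherwise apply Lemma \ref{l:gap}(c) to
\[
\zeta(x):=\min\Big\{1,\frac1s\log_+\frac{\e L}{2|x-a_k|}\Big\},\qquad s:=\log\frac{\e m^{1/4}}2 .
\]
This function equals $1$ on $I_k\cup I_l$. Its radial extension to $\R^2$ has Dirichlet integral $2\pi/s$, so $\cC(\zeta)\le C/s$ by the trace inequality. Hence $q_{kl}^2\le Cc_{kl}(\ell_k-\ell_l)^2\le C/s\to0$. \qed

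\section{Proof of the main theorems for general $Q$}\label{s:gen}

Fix $n$ and $V$. Mollifying $(V-1/j)_+$ at a sufficiently small scale gives smooth convex functions $V_j$ with $\min V_j=V_j(0)=0$ which converge to $V$ locally uniformly. The parameter $\alpha$ and the expressions involving $\rho_0$ converge along this sequence.

By Lemma \ref{l:scale}, the discrete and continuum minimizers for $V_j$ are supported in a fixed compact set. By lower semicontinuity, their limit points minimize the energies for $V$, and the minimal values converge. Here we use that it suffices to compare with compactly supported measures. The continuum minimizer is unique because $\hat K>0$. The confinement terms converge, and therefore so do $F_n^D$, $F_n^C$ and $\cE(\mu)$.

It remains to treat $\Ent(\rho)$. The lengths $L_j$ stay away from $0$, since $n^2K(L_j)$ is bounded by the minimal energies. Each $u_j'$ is monotone on each of three intervals and satisfies \eqref{du}. By the theorems of Helly and Vitali, a subsequence of $u_j'$ converges in $L^{3/2}$. Also $u_j\to u$ in $L^{3/2}$, because $K\in L^{3/2}$. By \eqref{mult}, $\rho_j$ converges in $L^{3/2}$ along this subsequence. So $\mu$ has a density $\rho$, and $\Ent(\rho_j)\to\Ent(\rho)$.

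As their constants are absolute, Theorems \ref{t:1} and \ref{t:2} pass to the limit. For Theorem \ref{t:3}(i), replace each potential in the given sequence by a sufficiently close smooth one. \qed

\appendix
\section{Proof of Lemma \ref{l:R}}\label{app}

Let $X$ and $M$ be as in \eqref{J}. For $0<s<s+t<N$ put
\[
g:=X(s+t)-X(s),\qquad A_0:=\frac{tX'(s)}g,\qquad A_1:=\frac{tX'(s+t)}g .
\]
Let $\Pi$ be the image on $(0,N]$ of the measure $K''(y-x)1_{x<y}\,dxdy$ under $M$. It has an atom at $N$, where $\psi$ vanishes. On $(0,N)$ its density is
\begin{equation}\label{Pi}
\frac1{t^2}\int_0^{N-t}g^2K''(g)A_0A_1\,ds+|K'(X(t)-x_0)|X'(t)+|K'(x_1-X(N-t))|X'(N-t).
\end{equation}
For fixed $\phi$, this is $N/t^2+O(1/t)$ as $t\to0$. By \eqref{cake}, as $\e\to0$,
\[
\int_{t>\e}t\,d\Pi=\int_0^{N-\e}K(X(s+\e)-X(s))\,ds+\e\,\Pi((\e,N])=\int\phi\log\phi-N\log\e+N+o(1).
\]
By Stirling's formula, $\int_\e^\infty\psi(t)t^{-2}dt=-\log\e+1-\log2\pi+o(1)$. Therefore
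\[
R(\phi)=\Ent(\phi)-Z,\qquad Z:=\int_0^\infty\psi(t)\Big(d\Pi(t)-\frac N{t^2}\,dt\Big),
\]
where the integral converges absolutely.

\medskip
(a) For $k\ge1$ let $\Phi_k(x):=\exp(2\pi ik\int_{-\infty}^x\phi)-1$. It vanishes outside $S$, and
\[
\frac1{2\pi}\int\xi|\hat\Phi_k|^2\,d\xi=\operatorname{Im}\int\overline{\Phi_k}\,\Phi_k'=2\pi kN .
\]
Using \eqref{cake} and $\xi^2\hat K(\xi)\ge\pi\xi-C$, we get
\begin{align*}
\int(1-\cos2\pi kt)\,d\Pi&=\frac12\iint_{x<y}K''(y-x)|\Phi_k(y)-\Phi_k(x)|^2=\frac1{4\pi}\int\xi^2\hat K|\hat\Phi_k|^2\,d\xi\\
&\ge\pi^2kN-CL=\int_0^\infty(1-\cos2\pi kt)\frac N{t^2}\,dt-CL .
\end{align*}
Since $\psi(t)=\sum_{k\ge1}(1-\cos2\pi kt)/(\pi k)^2$, it follows that $Z\ge-CL$.

\medskip
(b) Since $\psi(M)\le\min\{1,M\}$, the contribution to $Z$ of each of the last two terms in \eqref{Pi} is bounded by the integral in \eqref{edge}. In the first term we use
\[
g^2K''(g)\le w(g)+Cg^2e^{-g},\qquad w(g):=(1-g^2)_+ .
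\]
The exponential part contributes at most $C\iint_{x_0<x<y<x_1}e^{x-y}\le CL$.

For the part with $w$, put
\[
\theta:=\frac1g\Big(X(s)+X(s+t)-\frac2t\int_s^{s+t}X\Big)\in[-1,1].
\]
Then $A_0+A_1-2=\frac tg\partial_s(\theta g)$ and $\partial_sg=\frac gt(A_1-A_0)$. We write $A_0A_1=1+(A_0-1)(A_1-1)+(A_0+A_1-2)$ and integrate the last term by parts in $s$. This gives
\[
\int_0^{N-t}w(g)A_0A_1\,ds\le N+2t+\int_{\{g<1\}}\big(|A_0-1||A_1-1|+2|\theta||A_1-A_0|\big)\,ds .
\]
As $\int_0^N\psi(t)t^{-1}dt\le C\log n$, we conclude that
\begin{equation}\label{Z}
Z\le C\cL+C\iint_{\{g<1\}}\frac{(A_0-1)^2+(A_1-1)^2+\theta^2}{t^2}\,dsdt .
\end{equation}

Now fix $s$, and let $t$ range over the interval $(0,t_1)$ on which $g<1$. Let $E:=A_0-1-\log A_0\ge0$. From $t\,\partial_t\log A_0=1-A_1$ we obtain
\[
-\int_0^{t_1}\frac{(A_0-1)(A_1-1)}{t^2}\,dt=\int_0^{t_1}\frac{\partial_tE}t\,dt=\frac{E(t_1)}{t_1}+\int_0^{t_1}\frac E{t^2}\,dt\ge0 .
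\]
Consequently,
\[
\int_0^{t_1}\frac{(A_0-1)^2+(A_1-1)^2}{t^2}\,dt\le\int_0^{t_1}\frac{(A_0-A_1)^2}{t^2}\,dt .
\]
Moreover $\partial_t(t\theta g)=g(A_1-1)$, and $g$ increases with $t$. So $\theta^2\le\frac1t\int_0^t(A_1-1)^2$, and by Fubini's theorem $\int_0^{t_1}\theta^2t^{-2}dt\le\int_0^{t_1}(A_1-1)^2t^{-2}dt$. Hence the double integral in \eqref{Z} is at most
\[
2\iint_{\{g<1\}}\frac{(X'(s+t)-X'(s))^2}{g^2}\,dsdt=2\cD(\phi),
\]
where we substituted $x=X(s)$ and $y=X(s+t)$. This proves (b). \qed

\end{document}
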